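# Null sets and the modified Fourier dimension: a proof by maximum likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekström, Persson and Schmeling proved that the measures of modified Fourier dimension at least $s$ are characterised by their common null sets. We give a one-page proof that uses no separation theorem, minimax theorem or decomposition of measures. The dominating measure is constructed directly, as a limit of maximum likelihood fits on dyadic grids.

## 1. The theorem

A *measure* is a finite non-negative Borel measure on $\mathbb R^d$, and $\mathcal P$ is the set of probability measures. Write
$$\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\nu(x).$$
Say that $\nu$ *has decay $s$* if there is a constant $C$ such that $|\widehat\nu(\xi)|\le C|\xi|^{-s/2}$ for all $\xi\ne0$. Following [EPS], put
$$\dim_{\rm F}\nu=\sup\{s\in[0,d]:\nu\text{ has decay }s\},\qquad
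\dim_{\rm FM}\mu=\sup\{\dim_{\rm F}\nu:\nu\in\mathcal P,\ \mu\ll\nu\},$$
and
$$\mathcal C_s=\{\mu\in\mathcal P:\mu\ll\nu\text{ for some }\nu\in\mathcal P\text{ with decay }s\},\qquad
\mathcal M_s=\{\mu\in\mathcal P:\dim_{\rm FM}\mu\ge s\}.$$

For a class $\mathcal C$ of measures, $\mathcal C^\perp$ is the family of Borel sets that are null for every member of $\mathcal C$. The class $\mathcal C^{\perp\perp}$ consists of the probability measures that vanish on every set in $\mathcal C^\perp$.

**Theorem** (Ekström–Persson–Schmeling [EPS, Theorem 20]). *We have $\mathcal C_s^{\perp\perp}=\mathcal C_s$ for all $s\ge0$, and $\mathcal M_s^{\perp\perp}=\mathcal M_s$ for all $0\le s\le d$.*

This is an analogue of Lyons' theorem [Ly] on measures whose Fourier coefficients tend to zero.

## 2. Previous proofs and what is new

The proof in [EPS] has four ingredients.

1. Countably many measures with decay $s$ can be combined into one (Lemma 22).
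2. An exhaustion argument, using Lebesgue decomposition, splits $\mu$ into two parts. One is absolutely continuous with respect to a measure with decay $s$, and the other is singular to all such measures (Lemma 23).
3. A theorem of Goullet de Rugy, quoted without proof, separates mutually singular compact convex families of measures by Borel sets (Theorem 24).
4. Smooth cut-offs preserve Fourier decay, so that (3) can be applied on compact cubes (Lemma 1).

The main difficulty lies in (3), where one set must be null for uncountably many measures at once.

The shortest route we know from the literature replaces (3) by Rainwater's lemma [Ra]. This says that, on a compact space, a measure singular to every member of a weak-$*$ compact convex set of probability measures is carried by a common null set of that family. Combining it with exhaustion gives the Glicksberg–König–Seever decomposition; see [Ru, §9.4]. This route still needs the arguments of (1) and (2), and Rainwater's lemma is proved with an infinite-dimensional minimax theorem. Preiss's recent note [P] also starts from Rainwater's minimax argument.

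**What is new here is the proof.** It replaces (1)–(3), including the minimax theorem, by a single computation: maximise a function of finitely many variables and differentiate at the maximum. Ingredient (4) disappears for a more routine reason, namely that we allow measures of mass less than one. All $s\ge0$ are treated together.

Besides basic integration theory and the Riemann–Lebesgue lemma, we use only Helly's selection theorem (see [M, Theorems 1.23 and 1.24]):

> Every sequence of measures $\nu_n$ on $\mathbb R^d$ of mass at most $1$ has a subsequence converging *vaguely* to a measure $\nu$ of mass at most $1$. This means that $\int g\,d\nu_n\to\int g\,d\nu$ for every continuous $g$ vanishing at infinity. Along this subsequence, $\limsup\nu_n(U)\le\nu(U)$ for every compact $U$.

The earlier proofs use compactness of this kind as well.

The first-order inequality in Step 1 below is classical in maximum likelihood estimation [Li] and log-optimal investment [CT, Theorem 16.2.2]. Larsson, Ramdas and Ruf [LRR] developed it for arbitrary families of probability measures. Their optimiser lies in the bipolar of the family, which is in general a larger set, whereas we need a member of the family itself. Working on finite grids provides one. The closing use of the Borel–Cantelli lemma is standard.

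## 3. The proof

Fix $s\ge0$, put $w(\xi)=(1+|\xi|)^{-s/2}$, and let
$$K=\{\text{measures }\rho:\ |\widehat\rho(\xi)|\le w(\xi)\text{ for all }\xi\}.$$
This set is convex, and its members have mass $\widehat\rho(0)\le1$. Since Fourier transforms of measures are bounded, a measure has decay $s$ exactly when it is a positive multiple of a member of $K$.

**Proposition.** *If $\mu\in\mathcal P$ vanishes on every set in $K^\perp$, then $\mu\ll\nu$ for some $\nu\in K$.*

*Proof.* **Step 1: maximise the likelihood.** Let $\mathcal D_n$ be the finite family of half-open dyadic cubes $Q\subset[-n,n)^d$ of side $2^{-n}$ with $\mu(Q)>0$. We consider only $n$ so large that $\mathcal D_n\neq\emptyset$. Let $V\subset[0,1]^{\mathcal D_n}$ be the closure of
$$\{(\rho(Q))_{Q\in\mathcal D_n}:\rho\in K\}.$$
Then $V$ is compact and convex. Choose $v\in V$ maximising the continuous function
$$\prod_{Q\in\mathcal D_n}v_Q^{\,\mu(Q)}.$$

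By hypothesis, each $Q\in\mathcal D_n$ has positive measure for some member of $K$. The average of these finitely many members gives positive measure to all the cubes in $\mathcal D_n$. So the maximum is positive, and every $v_Q>0$.

For $\rho\in K$, the segment from $v$ to $(\rho(Q))_Q$ lies in $V$. Hence
$$0\ \ge\ \frac{d}{d\varepsilon}\bigg|_{\varepsilon=0}\sum_{Q}\mu(Q)\log\big((1-\varepsilon)v_Q+\varepsilon\rho(Q)\big)
=\sum_Q\frac{\mu(Q)}{v_Q}\,\rho(Q)-\sum_Q\mu(Q).$$
By the definition of $V$, there is $\nu_n\in K$ with $\nu_n(Q)\ge v_Q/2$ for all $Q\in\mathcal D_n$. Therefore
$$\sum_{Q\in\mathcal D_n}\frac{\mu(Q)}{\nu_n(Q)}\,\rho(Q)\le2\qquad\text{for every }\rho\in K.\tag{$*$}$$

**Step 2: take a limit.** Pass to a subsequence along which $\nu_n$ converges vaguely to a measure $\nu$. If $\varphi\ge0$ is continuous with compact support, then $\widehat\varphi$ is continuous and vanishes at infinity. By Fubini's theorem,
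$$\Big|\int\varphi\,\widehat\nu\,d\xi\Big|=\Big|\int\widehat\varphi\,d\nu\Big|
=\lim_n\Big|\int\widehat\varphi\,d\nu_n\Big|
=\lim_n\Big|\int\varphi\,\widehat\nu_n\,d\xi\Big|\le\int\varphi\,w\,d\xi .$$
Take $\varphi$ of integral $1$ and let its support shrink to an arbitrary point. Since $\widehat\nu$ and $w$ are continuous, we get $|\widehat\nu|\le w$ everywhere. Thus $\nu\in K$.

**Step 3: the limit dominates $\mu$.** By inner regularity, it suffices to show that $\mu(F)=0$ for every compact $F$ with $\nu(F)=0$.

Given $k\ge1$, choose $\delta>0$ such that the closed $\delta$-neighbourhood $U$ of $F$ satisfies $\nu(U)<4^{-k}$. Then choose $n$ in the subsequence so large that
$$\nu_n(U)<4^{-k},\qquad F\subset[-n,n)^d,\qquad 2^{-n}\sqrt d<\delta.$$
Let $B_k$ be the union of the cubes $Q\in\mathcal D_n$ with $\mu(Q)>2^k\nu_n(Q)$. By $(*)$,
$$\rho(B_k)\le2^{1-k}\qquad\text{for every }\rho\in K.$$
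Up to a $\mu$-null set, $F\setminus B_k$ is covered by the remaining cubes of $\mathcal D_n$ that meet $F$. These cubes are disjoint and lie in $U$, so
$$\mu(F\setminus B_k)\le2^k\nu_n(U)\le2^{-k}.$$

Put $E=\bigcap_m\bigcup_{k\ge m}B_k$. The bound on $\rho(B_k)$ and the Borel–Cantelli lemma give $E\in K^\perp$, so $\mu(E)=0$. The bound on $\mu(F\setminus B_k)$ now gives
$$\mu(F)\le\limsup_k\mu(B_k)\le\mu(E)=0.\qquad\blacksquare$$

*Proof of the Theorem.* The inclusion $\mathcal C\subset\mathcal C^{\perp\perp}$ holds by definition for every $\mathcal C\subset\mathcal P$. We prove the reverse inclusions.

Every member of $\mathcal C_s$ is absolutely continuous with respect to a member of $K$, so $K^\perp\subset\mathcal C_s^\perp$. If $\mu\in\mathcal C_s^{\perp\perp}$, the Proposition therefore gives $\nu\in K$ with $\mu\ll\nu$. Then $\nu\ne0$, and $\nu/\nu(\mathbb R^d)$ is a probability measure with decay $s$. Thus $\mu\in\mathcal C_s$.

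For the second assertion, the case $s=0$ is trivial because $\mathcal M_0=\mathcal P$. Let $0<s\le d$. Decay $t$ implies decay $t'$ whenever $0\le t'\le t$, so the definitions give $\mathcal M_s=\bigcap_{0\le t<s}\mathcal C_t$. The operation $\perp\perp$ preserves inclusions, and hence
$$\mathcal M_s^{\perp\perp}\subset\bigcap_{0\le t<s}\mathcal C_t^{\perp\perp}
=\bigcap_{0\le t<s}\mathcal C_t=\mathcal M_s.\qquad\blacksquare$$

## 4. Two by-products

Nothing in this section is needed for the Theorem.

The proof of the Proposition used the Fourier transform only to check that $\nu\in K$. The Proposition therefore holds for every non-empty convex set $K$ of measures of mass at most $1$ that is closed under vague limits of sequences. Let $K$ be any such set.

**Rainwater's lemma on $\mathbb R^d$.** *If $\mu\in\mathcal P$ is singular to every member of $K$, then $\mu(N)=1$ for some $N\in K^\perp$.*

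*Proof.* Since $K^\perp$ is closed under countable unions, it contains a set $N$ of largest $\mu$-measure. Suppose $\mu(N)<1$. By maximality, the normalised restriction of $\mu$ to $N^c$ vanishes on every set in $K^\perp$. It is therefore absolutely continuous with respect to a member of $K$, which contradicts singularity. ∎

So the separation statement on which the earlier proofs rest is a consequence of the present argument.

**A quantitative form.** *Let $\mu$ be as in the Proposition, and put*
$$\omega(\eta)=\sup\{\mu(B):B\text{ Borel},\ \rho(B)\le\eta\text{ for all }\rho\in K\}.$$
*The measure $\nu$ constructed in Steps 1 and 2 satisfies*
$$\mu(A)\le t\,\nu(A)+\omega(2/t)\qquad\text{for all Borel }A\text{ and all }t>0.$$

*Proof.* Let $F\subset A$ be compact and let $U$ be its closed $\delta$-neighbourhood. For large $n$, let $B$ be the union of the cubes $Q\in\mathcal D_n$ with $\mu(Q)>t\nu_n(Q)$. As in Step 3, $\rho(B)\le2/t$ for all $\rho\in K$, and $\mu(F\setminus B)\le t\nu_n(U)$. Thus
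$$\mu(F)\le t\,\nu_n(U)+\omega(2/t).$$
Let $n\to\infty$ along the subsequence, then let $\delta\to0$, and finally take the supremum over $F$. ∎

Related estimates, in which the measure is chosen for one threshold at a time, are known as quantitative Halmos–Savage theorems. See [CKKS], where they are proved with Sion's minimax theorem.
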